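\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Condition numbers for all eigenvalues of real elliptic matrices:\\ exact law and universality at weak asymmetry}
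\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov and Tarnowski found the joint density of a real eigenvalue and its condition number in the real elliptic Gaussian ensemble. The case of non-real eigenvalues remained open, even for real Ginibre matrices. We obtain the joint density for all eigenvalues, at finite size $N$ and any degree of asymmetry, as an explicit integral whose dimension does not depend on $N$. Away from the real axis its bulk and edge limits are those of the complex Ginibre ensemble, as conjectured by W\"urfel, Crumpton and Fyodorov. New laws arise near the real axis and at weak asymmetry. We then remove the Gaussian hypothesis at weak asymmetry. For a Wigner matrix plus a small independent antisymmetric matrix, the whole bulk point process of eigenvalues and condition numbers is universal. The entries need not have a density.
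\end{abstract}

{\small\textbf{Keywords:} eigenvalue condition numbers, eigenvector overlaps, weak non-Hermiticity, universality

\textit{Mathematics Subject Classification:} 60B20}

\section{Introduction}

Let $\lambda_i$ be a simple eigenvalue of a real matrix $X$, with $X\bb r_i=\lambda_i\bb r_i$, $X^T\bb l_i=\lambda_i\bb l_i$ and $\bb l_i^T\bb r_i=1$. To first order, a perturbation of norm $\epsilon$ moves $\lambda_i$ by at most $\epsilon\kappa_i$, where $\kappa_i=\|\bb l_i\|\|\bb r_i\|\ge1$ is the condition number. Its square $O_i=\kappa_i^2$ is called the diagonal overlap.

Chalker and Mehlig \cite{CM} computed the mean overlap in the complex Ginibre ensemble. Its distribution was found by Bourgade and Dubach \cite{BD} and by Fyodorov \cite{F}, who also treated real eigenvalues of real Ginibre matrices. Fyodorov and Tarnowski \cite{FT} extended the latter result to the real elliptic ensemble, whose density is
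\begin{equation}\label{ens}
\frac{e^{-V(X)}}{(2\pi)^{N^2/2}(1+\tau)^{N/2}\sigma^{N(N-1)/2}},\qquad
V(X)=\frac{\tr(XX^T-\tau X^2)}{2\sigma^2},\qquad \sigma^2=1-\tau^2,
\end{equation}
with $0\le\tau<1$. They derived the bulk and edge limits, and the bulk limit at weak asymmetry, where $N(1-\tau)$ is fixed \cite{Ef,FKS}. The edge at weak asymmetry was treated by Tarnowski \cite{T}.

These results for real matrices concern real eigenvalues, which at fixed $\tau$ are a vanishing fraction of the spectrum. The law of $O_i$ for the other eigenvalues is named as an open problem in \cite{FT} and again in \cite{O2}. Its mean is known \cite{WCF,CFW,CW}. On numerical evidence, W\"urfel, Crumpton and Fyodorov \cite{WCF} conjectured for $\tau=0$ that the law is the complex Ginibre one in the bulk and at the edge, but a different one in the depletion region near the real axis.

A second question is whether the Gaussian assumption matters. For matrices with independent entries, Osman \cite{O2} proved universality of the overlap law for complex matrices and for real eigenvalues of real matrices. At weak non-Hermiticity, universality of the eigenvalue density was predicted in \cite{FKS}. Osman \cite{O1} proved it for the eigenvalue correlation functions of complex matrices whose entries have smooth densities. We know of no such theorem for real matrices or for condition numbers.

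We solve the first problem for the ensemble \eqref{ens}, and the second in the bulk at weak asymmetry. Our objects are the joint density functions (JDFs)
\[
\cP^r_N(x,t)=\Big\langle\sum_{\lambda_i\in\R}\delta(x-\lambda_i)\delta(O_i-1-t)\Big\rangle,\qquad
\cP^c_N(z,t)=\Big\langle\sum_{\Im\lambda_i>0}\delta^{(2)}(z-\lambda_i)\delta(O_i-1-t)\Big\rangle,
\]
where brackets denote expectation and $z=x+iy$. We put $\rho_N^c(z)=\int\cP_N^c(z,t)dt$. Conditioning on an eigenvalue at $z$ means dividing the JDF by its integral over $t$.

\section{Statement of the main results}

Put $d=1$ for a real eigenvalue and $d=2$ when $y>0$. The eigenvalue is represented by a real $d\times d$ matrix $Z$. For $d=1$ we take $Z=x$, and for $d=2$
\begin{equation}\label{Z}
Z=x+yGJ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
G=\begin{pmatrix}c+s\cos\phi&s\sin\phi\\ s\sin\phi&c-s\cos\phi\end{pmatrix},
\end{equation}
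where $c\ge1$ and $s=\sqrt{c^2-1}$. Thus $G$ ranges over positive matrices of determinant one. We write $dG=dc\,d\phi$.

The second variable is a positive $d\times d$ matrix $T$, with $dT=\prod_{i\le j}dT_{ij}$. We give formulas for $T=\diag(t_j)$ and extend them by rotating $G$ and $T$ simultaneously. Set
\[
K=\diag(K_j)=\sigma^2(\sigma^2+T)^{-1},\qquad \Delta_{ij}=(1+t_i)(1+t_j)-\tau^2,
\]
\[
V_T(Z)=\sum_{i,j}\frac{t_iZ_{ij}[(\sigma^2+t_i)Z_{ij}-\tau t_jZ_{ji}]}{2\sigma^2\Delta_{ij}} .
\]
The operator $\cL:M\mapsto M(1+T)-\tau M^T$ on real $d\times d$ matrices has determinant $\prod_j(1-\tau+t_j)\prod_{i<j}\Delta_{ij}$. Let $M$ be a real Gaussian $d\times d$ matrix with mean and covariance
\begin{equation}\label{M}
\begin{gathered}
\mu_{ij}=\frac{\sqrt{t_it_j}}{\Delta_{ij}}\big[(1+t_i)Z_{ij}+\tau Z_{ji}\big],\\
\operatorname{Cov}(M_{ij},M_{kl})=\frac{\tau^2\sigma^2(1-K_i)(1-K_j)}{\Delta_{ij}}\big[(1+t_i)\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}\big].
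\end{gathered}
\end{equation}
Independently, let $A$ be complex antisymmetric and $B$ Hermitian, both of size $2d$, with joint density proportional to $e^{-\tr(AA^*+B^2)/2}$. Finally, $\pf(A_1,W,A_2)$ denotes the Pfaffian of $\left(\begin{smallmatrix}A_1&W\\-W^T&A_2\end{smallmatrix}\right)$, with the sign fixed by $\pf(0,W,0)=\det W$.

\begin{theorem}\label{main}
Let $m=N-2d\ge0$, $\Lambda=\diag(1_d,-1_d)$, $\bb z=x+iy\Lambda$ and $W=\bb z+i\sqrt\tau B$. Define
\begin{gather}
\Pi=\pf\big(A\otimes K(1+T),\ \bb z\otimes1-1\otimes M+(W-\bb z)\otimes K,\ A^*\otimes K\big),\label{Pi}\\
\cJ_N=C_d\,\frac{e^{-V(Z)-V_T(Z)}}{\sqrt{\det T\det\cL}\ \det(1+\sigma^2T^{-1})^{m/2}}\,\big\langle\pf(A,W,A^*)^m\,\Pi\big\rangle_{A,B,M},\label{J}\\
C_1=\frac1{2\sqrt{2\pi}(1+\tau)(N-2)!},\qquad C_2=\frac{y^2}{2\pi^3\sigma^2(1+\tau)^2(N-2)!(N-4)!}.\notag
\end{gather}
In the ensemble \eqref{ens}, $\cP_N^r(x,t)$ equals $\cJ_N$ with $d=1$ and $T=t$. For $y>0$,
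\begin{equation}\label{Pc}
\cP_N^c(z,t)=\int\cJ_N\;\delta\Big(1+t-\tfrac14\tr G\,\tr G(1+T)\Big)\,dG\,dT\qquad(d=2).
\end{equation}
\end{theorem}

\begin{remark}
The case $d=1$ is another form of the density in \cite[Theorem 2.1]{FT}. For example, at $N=2$ the average in \eqref{J} is $x^2/(1+q)^2+(1+\tau)/(1+q)$ with $q=t/(1-\tau)$, as in \cite[Appendix A]{FT}. For $d=2$, rotation invariance and the delta function leave a threefold integral in \eqref{Pc}. The average is a Gaussian moment of a polynomial in a fixed number of variables; we have not reduced it to a short expression in Hermite polynomials. For $N=2,3$, Lemma \ref{schur} below already gives $\cP_N^c$ as a low-dimensional integral.
\end{remark}

To describe the limits $N\to\infty$, we let $z$ depend on $N$ and write
\[
w=x'+iy'=\frac{x}{1+\tau}+\frac{iy}{1-\tau},\qquad\omega=\frac{4y^2}{\sigma^2}.
\]
The spectrum fills the ellipse $|w|^2\le N$. In the next three corollaries $\tau\in[0,1)$ is fixed and $O$ is the overlap conditioned on an eigenvalue at $z$.

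\begin{corollary}[bulk scaling]\label{bulk}
Let $w/\sqrt N\to w_0$ with $|w_0|<1$ and $\Im w_0>0$. Then $\sigma^2(N-|w|^2)/O$ converges in distribution to the law $ue^{-u}du$ on $(0,\infty)$.
\end{corollary}

\begin{corollary}[edge scaling]\label{edge}
Let $w/\sqrt N\to e^{i\vartheta}$ with $0<\vartheta<\pi$. Put $\nu=|e^{i\vartheta}-\tau e^{-i\vartheta}|/\sigma$ and suppose that $(|w|^2-N)/\sqrt N\to\nu\delta$. Then $\nu\sigma^2\sqrt N/O$ converges in distribution to the law on $(0,\infty)$ with density proportional to
\[
u\,e^{\delta u-u^2/2}\int_0^\infty\!\!\int_0^\infty(r_1-r_2)^2\prod_{j=1}^2(u+r_j)e^{-(r_j+\delta)^2/2}\,dr_1dr_2 .
\]
\end{corollary}

These are the complex Ginibre laws of \cite{BD,F}; the edge law appears in the equivalent determinantal form in \cite{O2}. This proves the conjecture of \cite{WCF} in both regimes and extends it to all $\tau$. Near the real axis the law is indeed different.

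\begin{corollary}[depletion scaling]\label{depl}
Let $y>0$ be fixed and let $x'/\sqrt N$ converge in $(-1,1)$. Then $\sigma^2(N-x'^2)/O$ converges in distribution to the law on $(0,\infty)$ with density
\begin{multline}\label{fdepl}
\frac{u\,e^{\omega/2}}{\int_1^\infty e^{-\omega c^2/2}dc}\int_1^\infty\!\!\int_1^\infty dc\,dc'\,(cc')^2e^{-\frac\omega2(c^2+c'^2)-u(cc')^2}\Big\{2m_1vI_1(v)\\
+\Big[m_0\big((u+\omega)^2(cc')^2-\omega\big)-m_1\big(2u(cc')^2+\omega(c^2+c'^2-1)-3\big)\Big]I_0(v)\Big\}.
\end{multline}
Here $I_0,I_1$ are modified Bessel functions, $v=ucc'\sqrt{(c^2-1)(c'^2-1)}$, and
\[
m_0=\frac{\omega-1+e^{-\omega}}{\omega^2},\qquad m_1=\frac{\omega-2+(\omega+2)e^{-\omega}}{\omega^2}.
\]
\end{corollary}

For weak asymmetry we need the Hermitian matrices
\[
\cQ(A,B)=\begin{pmatrix}B&iA\\-iA^*&B^T\end{pmatrix}.
\]
They form the space of quaternion self-dual matrices of quaternion size $2d$. The pairs $(\hat A,\hat B)$ with $\cQ^2=1$ and $\tr\cQ=0$ form a quaternionic Grassmannian $\mathbb G_d$, which we equip with its invariant probability measure.

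\begin{corollary}[weak non-Hermiticity]\label{weak}
Fix $a>0$ and let $2N(1-\tau)=a^2$, $x/\sqrt N\to E\in(-2,2)$ and $\sqrt Ny\to\eta\ge0$. Put $\rho_{sc}=\sqrt{4-E^2}/(2\pi)$, $\alpha=(\pi\rho_{sc}a)^2$ and $\beta=\eta/a$. Then $N^{-1/2}\cP_N^r(x,\cdot)$ converges in $L^1(dt)$ to
\begin{equation}\label{wr}
\cP^r_{weak}(E,t)=\frac{\alpha\rho_{sc}}{2t^2}e^{-\frac{\alpha}{2t}}\int_0^1\Big(1+\frac\alpha t+\alpha(1-b^2)\Big)b^2e^{-\alpha b^2/2}db,
\end{equation}
and $N^{-1}\rho_N^c(z)$ converges to
\begin{equation}\label{wrho}
\rho^c_{weak}(E,\eta)=\pi\rho_{sc}^2\erfc(\sqrt2\beta)\int_0^1b\,e^{-\alpha b^2/2}\sinh(2\beta\sqrt\alpha\,b)\,db .
\end{equation}
If $\eta>0$, the conditional law of $(G,T)$ converges in total variation to the law with density proportional to
\begin{equation}\label{wc}
\frac{\exp\big[-2\beta^2c^2-\frac{\beta^2(\tr GT)^2}{2(\tr T+\det T)}-\frac\alpha2\tr T^{-1}\big]}{\det T\,\sqrt{\tr T+\det T}}
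\int_{\mathbb G_2}e^{-\frac\alpha4\tr\hat B^2+\beta\sqrt\alpha\tr\Lambda\hat B}\,\langle\hat\Pi\rangle_{\hat M},
\end{equation}
where
\[
\hat\Pi=\pf\big(\sqrt\alpha\hat A\otimes(1+T^{-1}),\ i\beta\Lambda\otimes1-1\otimes\hat M+i\sqrt\alpha\hat B\otimes T^{-1},\ \sqrt\alpha\hat A^*\otimes T^{-1}\big).
\]
Here $\hat M$ is Gaussian, with mean $\mu$ and covariance $[(1+t_i)\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}]/\Delta_{ij}$, both evaluated at $\tau=1$ and $Z=\beta GJ$.
\end{corollary}

Formula \eqref{wr} is due to \cite{FT} and \eqref{wrho} to \cite{Ef}, see also \cite{FN,CFW}. We rederive them because we need convergence along arbitrary sequences $z$. Let $\cP^c_{weak}(E,\eta,t)$ be $\rho^c_{weak}$ times the density of $t=\frac14\tr G\tr G(1+T)-1$ under the law \eqref{wc}. Our last result shows that these limits do not depend on the Gaussian assumption.

\begin{theorem}\label{univ}
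Let $H$ be real symmetric with i.i.d.\ entries $(H_{ij})_{i\le j}$. Let $S$ be an independent real antisymmetric matrix with i.i.d.\ entries $(S_{ij})_{i<j}$. Assume that both entry distributions are fixed, with mean zero, variance one and finite moments of all orders. Let
\[
X=\sqrt{\tfrac{1+\tau}2}\,H+\sqrt{\tfrac{1-\tau}2}\,S,\qquad 2N(1-\tau)=a^2 .
\]
\begin{enumerate}
\item[(i)] For each $E\in(-2,2)$, the points $(\sqrt N\lambda_i-NE,\ O_i-1)$ with $\Im\lambda_i\ge0$ converge in distribution as a point process on $(\R\sqcup\mathbb C_+)\times[0,\infty)$. The limit is the same as for the ensemble \eqref{ens}. Its intensity is $\cP^r_{weak}$ on the real component and $\cP^c_{weak}$ on the other.
\item[(ii)] For bounded continuous $\varphi$,
\begin{align*}
\frac1N\Big\langle\sum_{\lambda_i\in\R}\varphi\Big(\frac{\lambda_i}{\sqrt N},O_i-1\Big)\Big\rangle&\to\int_{|E|<2}\varphi\,\cP^r_{weak}\,dE\,dt,\\
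\frac1N\Big\langle\sum_{\Im\lambda_i>0}\varphi\Big(\frac{\Re\lambda_i}{\sqrt N},\sqrt N\Im\lambda_i,O_i-1\Big)\Big\rangle&\to\int_{|E|<2}\varphi\,\cP^c_{weak}\,dE\,d\eta\,dt .
\end{align*}
\end{enumerate}
\end{theorem}

In particular the law \eqref{wr}, with its $t^{-2}$ tail, holds when $H$ and $S$ have $\pm1$ entries. We do not treat non-Gaussian entries at fixed $\tau$, nor the limits of \eqref{Pc} at the two real endpoints of the ellipse.

\section{Derivation of the main results}

We start from the partial Schur decomposition, as in \cite{F,FT,CFW}. The first two of these works pass to a Laplace transform and meet a ratio of determinants. We instead use the left eigenvector as an integration variable, so that only a product of determinants appears. A change of variables was used for the same purpose in the one-step decomposition by Osman \cite{O2}. Matrix norms are Hilbert--Schmidt unless marked otherwise.

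\subsection{Partial Schur decomposition}

Let $n=N-d$. In an orthonormal basis whose first $d$ vectors span the real invariant subspace of $X$ belonging to $z$,
\[
X^T=\begin{pmatrix}Z&0\\R&Y\end{pmatrix}.
\]
Let $\bb b$ be the real $n\times d$ solution of $\bb bZ-Y\bb b=R$, and put $T=\bb b^T\bb b$.

\begin{lemma}\label{schur}
The overlap is $1+T$ for $d=1$ and $\frac14\tr G\tr G(1+T)$ for $d=2$. The mean counting measure of the data $(Z,Y,R)$ is
\[
c_d\,e^{-V(Z)}|\det(z-Y)|^d\,\mathbb P(dY)\,\mathbb P(dR)\times\begin{cases}dx,&d=1,\\dx\,dy\,dG,&d=2.\end{cases}
\]
Under $\mathbb P$, the matrix $Y$ is elliptic of size $n$ and $R$ has independent $\mathcal N(0,\sigma^2)$ entries. The constants are $c_1=[2^{N/2}\Gamma(N/2)\sqrt{1+\tau}]^{-1}$ and $c_2=2y^2/[\pi^2(1+\tau)\sigma\,n!]$.
\end{lemma}

\begin{proof}
By \cite{EKS,Ed}, $dX$ is $|\det(z-Y)|^d\,dZ\,dR\,dY$ times the volume element on $d$-planes in $\R^N$. The total volume is $\pi^{N/2}/\Gamma(N/2)$ for $d=1$ and $(2\pi)^n/n!$ for $d=2$. A real $2\times2$ matrix with eigenvalues $x\pm iy$ equals $x\pm yGJ$. On each of these two sheets $dZ=4y^2dx\,dy\,dG$, and a reflection exchanges them. Since $V(X)=V(Z)+V(Y)+\|R\|^2/(2\sigma^2)$, the constants follow from \eqref{ens}.

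Let $d=2$ and $\bb e=(1,-i)^T/\sqrt2$. Then $J\bb e=i\bb e$ and $GJ=G^{1/2}JG^{-1/2}$. The eigenvectors are therefore
\begin{equation}\label{vec}
\bb r=(G^{-1/2}\bar{\bb e},\,0),\qquad\bb l=(G^{1/2}\bb e,\ \bb b\,G^{1/2}\bb e).
\end{equation}
Their squared norms are $\frac12\tr G$ and $\frac12\tr G(1+T)$. For $d=1$ the eigenvectors are $(1,0)$ and $(1,\bb b)$.
\end{proof}

Put $V_0=x^2/(1+\tau)+y^2/(1-\tau)$ for $d=2$, and $V_0=V(x)$ for $d=1$. For $d=2$ we have $V(Z)=V_0+\omega(c^2-1)/2$. Hence, given $z$,
\begin{equation}\label{cmarg}
c\ \text{ has density proportional to }e^{-\omega c^2/2}\text{ on }[1,\infty).
\end{equation}
Integration over $G$ recovers the known formula \cite{FN,CFW}
\begin{equation}\label{rho}
\rho_N^c(z)=\sqrt{\frac2\pi}\,\frac{y}{1+\tau}\,e^{\frac{y^2-x^2}{1+\tau}}\erfc\Big(\frac{\sqrt2y}\sigma\Big)\frac{\av{|\det(z-Y)|^2}}{(N-2)!}.
\end{equation}

\subsection{Product of determinants}

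The next lemma is the usual Grassmann duality for characteristic polynomials (see \cite{APS,FT}), with weights attached to the indices.

\begin{lemma}\label{dual}
Let $\tau\in[-1,1]$, and let $Y$ be a centred real Gaussian $n\times n$ matrix with
\[
\av{Y_{ij}Y_{kl}}=K_iK_j[(1+t_i)\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}].
\]
Write $K,T$ for the corresponding diagonal matrices. For any fixed matrix $\bb D$ of size $2dn$,
\[
\av{\det(\bb D-1_{2d}\otimes Y)}=\av{\pf\big(A\otimes K(1+T),\ \bb D+i\sqrt\tau B\otimes K,\ A^*\otimes K\big)}_{A,B}.
\]
\end{lemma}

\begin{proof}
Write the determinant as a Berezin integral over $\bar\psi_i^a,\psi_i^a$, where $a\le2d$. Averaging $\exp(-\sum Y_{ij}\bar\psi_i^a\psi_j^a)$ gives
\[
\exp\Big(-\sum_{a<b}\bar\Phi_{ab}\Phi_{ab}-\frac\tau2\sum_{a,b}\Upsilon_{ab}\Upsilon_{ba}\Big),
\]
where $\bar\Phi_{ab}=\sum_iK_i(1+t_i)\bar\psi_i^a\bar\psi_i^b$, $\Phi_{ab}=\sum_iK_i\psi_i^a\psi_i^b$ and $\Upsilon_{ab}=\sum_iK_i\bar\psi_i^a\psi_i^b$. This is the average over $A,B$ of
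\[
\exp\Big(\sum_{a<b}(A_{ab}\bar\Phi_{ab}-\bar A_{ab}\Phi_{ab})+i\sqrt\tau\sum_{a,b}B_{ab}\Upsilon_{ab}\Big).
\]
Since $-\bar A=A^*$, the remaining Gaussian Berezin integral is the stated Pfaffian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The linear map $\bb b\mapsto R$ has Jacobian $|\det(z-Y)|^d$. By Lemma \ref{schur}, the intensity of $(Z,\bb b)$ is
\begin{equation}\label{bdens}
c_d\,e^{-V(Z)}(2\pi\sigma^2)^{-nd/2}\av{|\det(z-Y)|^{2d}\,e^{-\|\bb bZ-Y\bb b\|^2/(2\sigma^2)}}.
\end{equation}
By orthogonal invariance we may take $\bb b=\binom{T^{1/2}}{0}$ with $T$ diagonal. The angular integration replaces $d\bb b$ by
\[
\frac{\pi^{n/2}}{\Gamma(n/2)}T^{n/2-1}dT\quad(d=1),\qquad\frac{2^{n-2}\pi^{n-1}}{(n-2)!}(\det T)^{(n-3)/2}dT\quad(d=2).
\]

Now absorb the exponential in \eqref{bdens} into the law of $Y$. Put $t_i=0$ and $K_i=1$ for $i>d$. The total exponent is $-1/(2\sigma^2)$ times
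\[
\sum_{i,j}\big[(1+t_j)Y_{ij}^2-\tau Y_{ij}Y_{ji}\big]-2\sum_{i,j\le d}\sqrt{t_it_j}\,Z_{ij}Y_{ij}+\sum_{i,j\le d}t_iZ_{ij}^2 .
\]
It splits over the pairs $(Y_{ij},Y_{ji})$. Completing squares, we find that the new measure has mass
\[
(\det K)^{m/2}\big(\det\cL|_{T=0}/\det\cL\big)^{1/2}e^{-V_T(Z)}.
\]
After normalization it has mean $\mu\oplus0$ and covariance $\sigma^2\Delta_{ij}^{-1}[(1+t_i)\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}]$. The key identity is
\[
\frac{\sigma^2}{\Delta_{ij}}=K_iK_j+\frac{\tau^2\sigma^2(1-K_i)(1-K_j)}{\Delta_{ij}} .
\]
Its last term vanishes unless $i,j\le d$. So $Y$ is now the sum of $M\oplus0$ and an independent matrix of the type in Lemma \ref{dual}. Apply that lemma with $\bb D=\bb z\otimes1-1\otimes(M\oplus0)$. Each of the $m$ indices $i>d$ contributes a factor $\pf(A,W,A^*)$, and the first $d$ indices contribute $\Pi$. Finally $TK=\sigma^2(1+\sigma^2T^{-1})^{-1}$, and collecting the constants gives \eqref{J}.
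\end{proof}

\subsection{Asymptotic analysis}

Call the regimes of Corollaries \ref{bulk}--\ref{weak} (B), (E), (D) and (W). In all of them $x'/\sqrt N\to\cos\vartheta$ for some $\vartheta\in(0,\pi)$. Set
\[
\ell=N-|w|^2\ \text{in (B)},\qquad\ell=\sqrt N\ \text{in (E)},\qquad\ell=N-x'^2\ \text{in (D) and (W)}.
\]

\paragraph{The integral over $A$ and $B$.}
Shift the contour by $B\to B+i\sqrt\tau(x'-iy'\Lambda)$. Then $W=x'+i\tilde B$ with $\tilde B=y'\Lambda+\sqrt\tau B$, and $\pf(A,W,A^*)^2=\det(x'+i\cQ(A,\tilde B))$. Let $q_1,\dots,q_{2d}$ be the doubly degenerate eigenvalues of $\cQ(A,\tilde B)$. We have
\[
\pf(A,W,A^*)=\prod_j(x'+iq_j),\qquad\sum_jq_j=\tr\tilde B,\qquad\sum_jq_j^2=\tr(\tilde B^2+AA^*).
\]
Hence, for polynomials $\varphi=\varphi(A,W)$,
\begin{equation}\label{shift}
\av{\pf(A,W,A^*)^m\varphi}=\frac{e^{d(\tau x'^2+(1-\tau)y'^2)}}{(2\pi)^{2d^2}\pi^{d(2d-1)}}\int\varphi\,e^{-\frac{1-\tau}2\tr B^2}\prod_jh(q_j)\,dA\,dB,
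\end{equation}
where $h(q)=(x'+iq)^me^{-q^2/2-ix'q}$. Here $dA=\prod_{a<b}d^2A_{ab}$, and $dB$ is Euclidean for the form $\tr B^2$. The critical points of $\log h$ are $\pm q_0$, with $q_0=\sqrt{m-x'^2}$. They are also the maxima of $|h|$ on $\R$, and
\begin{equation}\label{h}
|h(q)|\le|h(q_0)|e^{-(|q|-q_0)^2/C},\qquad\frac{h(\pm q_0+\xi)}{h(\pm q_0)}\to e^{-\gamma_\pm\xi^2/2},\qquad\gamma_\pm=1-e^{\mp2i\vartheta}.
\end{equation}
Note that $\Re\gamma_\pm>0$ and $1/\gamma_\pm=\frac12(1\mp i\cot\vartheta)$.

Let $[\,\cdot\,]_N$ denote integration against the complex measure in \eqref{shift}, normalized to mass one, together with averaging over $M$. For $d=2$ write $A=\left(\begin{smallmatrix}a_1J&Q\\-Q^T&a_2J\end{smallmatrix}\right)$ and $\hat Q=Q/\sqrt\ell$.

\begin{lemma}\label{laplace}
In the variables $(A/\sqrt\ell,W/\sqrt N)$, the total variation of the normalized measure has bounded moments of every order. The measure converges weakly to the following probability law. In \textup{(B), (E)} and \textup{(D)}, $(W-x'-iy'\Lambda)/\sqrt N$ vanishes in the limit, and:
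\begin{itemize}
\item[\textup{(B)}] $a_j/\sqrt\ell$ vanishes and $\hat Q$ is Haar unitary;
\item[\textup{(E)}] $a_j/\sqrt\ell$ vanishes and $\hat Q$ has density proportional to $\exp[-\tr(\hat Q\hat Q^*+\nu\delta)^2/(2\nu^2)]$;
\item[\textup{(D)}] $U=A/\sqrt\ell$ is antisymmetric unitary, and $r=|U_{12}|^2$ has density proportional to $(1-r)e^{-\omega r}$ on $[0,1]$.
\end{itemize}
In \textup{(W)}, $(\hat A,\hat B)=(A,\tilde B)/\sqrt\ell$ has limiting density proportional to $e^{-\frac\alpha4\tr\hat B^2+\beta\sqrt\alpha\tr\Lambda\hat B}$ on $\mathbb G_d$.
\end{lemma}

\begin{proof}
In each case \eqref{h} supplies a majorant and a pointwise limit. The Gaussian integrals that arise have quadratic forms with positive definite real part, so they do not vanish. Squaring $\cQ$ gives
\begin{equation}\label{Qsq}
\|\cQ(A,y'\Lambda)^2-q_0^2\|^2=2\|AA^*+|w|^2-m\|^2+16y'^2(|a_1|^2+|a_2|^2).
\end{equation}
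The eigenvalues of $\cQ(A,\tilde B)$ and $\cQ(A,y'\Lambda)$ differ by at most $\|B\|$.

(B) By \eqref{h} and \eqref{Qsq}, the integrand has Gaussian decay in the distance from the manifold $B=0$, $a_j=0$, $QQ^*=m-|w|^2$. This manifold is one orbit of $U(2)\times U(2)$, acting by $(A,B)\mapsto(gAg^T,gBg^*)$. The integrand is invariant under this action. The transverse Gaussian integral is therefore constant along the orbit.

(E) The same two estimates give the majorant $C\exp[-(\|\hat Q\|^2+|a_1|+|a_2|+\|B\|^2)/C]$. Fix $\hat Q,a_j,B$, and let $B_\pm$ be the diagonal $2\times2$ blocks of $B$. We have $y'-q_0\to\nu\delta/(2\sin\vartheta)$. By second order perturbation theory, the deviations of the $q_j$ from $q_0$ and from $-q_0$ converge to the eigenvalues of
\[
\cQ\Big(a_1J,\ \sqrt\tau B_++\frac{\hat Q\hat Q^*+\nu\delta}{2\sin\vartheta}\Big)\quad\text{and}\quad\cQ\Big(a_2J,\ \sqrt\tau B_--\frac{(\hat Q^*\hat Q)^T+\nu\delta}{2\sin\vartheta}\Big).
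\]
Integration over $a_j$ and $B$ leaves the exponent
\[
-\frac{\tr(\hat Q\hat Q^*+\nu\delta)^2}{8\sin^2\vartheta}\sum_\pm\Big(\frac1{\gamma_\pm}+\frac\tau{1-\tau}\Big)^{-1}=-\frac{\tr(\hat Q\hat Q^*+\nu\delta)^2}{2\nu^2},
\]
because $\nu^2=\frac{1+\tau}{1-\tau}\sin^2\vartheta+\frac{1-\tau}{1+\tau}\cos^2\vartheta$.

(D) Now $y'=O(1)$. The integrand has Gaussian decay away from $B=0$, $A=q_0U$, with $U$ antisymmetric unitary. Let $B\mapsto B_U=\frac12(B+UB^TU^*)$, an orthogonal projection on Hermitian matrices. Normal coordinates are given by $A=(q_0+F)U$ with $F=F_U$ Hermitian. The matrix $\cQ(U,0)$ has eigenvectors $(\bb v,\mp iU^*\bb v)$. So the deviations from $\pm q_0$ converge to the doubly degenerate eigenvalues of $\tilde B_U\pm F$, and $\prod h(q_j)$ contributes
\[
\exp\big[-\tfrac14\gamma_+\tr(\tilde B_U+F)^2-\tfrac14\gamma_-\tr(\tilde B_U-F)^2\big].
\]
As $1/\gamma_++1/\gamma_-=1$, integration over $F$ gives a constant times $e^{-\tr\tilde B_U^2}$. Integration over $B$ then gives a constant times $e^{-y^2\tr\Lambda_U^2/\sigma^2}$, and $\tr\Lambda_U^2=4r$. Under the invariant measure the first row of $U$ is uniform on the unit sphere of $\mathbb C^3$, so $r$ has density $2(1-r)$.

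(W) Use the eigenvalues and eigenvectors of $\cQ(A,\tilde B)$ as coordinates. The Jacobian is proportional to $\prod_{i<j}(q_i-q_j)^4$. If $j$ eigenvalues are near $q_0$, it has order $q_0^{4j(2d-j)}$, so only $j=d$ contributes. The remaining factor $\exp[-\frac{1-\tau}{2\tau}\tr(\tilde B-y'\Lambda)^2]$ is at most one. It tends to $e^{-2d\beta^2}$ times the stated weight.
\end{proof}

\paragraph{The integral over $G$ and $T$.}
For $d=2$ write
\[
T=\varrho\,\hat T,\qquad\hat T=G^{-1/2}G'G^{-1/2},\qquad\varrho=\sigma^2\ell/k,
\]
where $G'$ has the form \eqref{Z} with parameters $c',s',\phi'$. Then
\[
O=c^2+cc'\varrho,\qquad\frac{dT}{(\det T)^{3/2}}=2\,dG'\,\frac{dk}k,\qquad D:=\tfrac12\tr\hat T^{\pm1}=cc'-ss'\cos(\phi-\phi').
\]
By Theorem \ref{main}, the conditional density with respect to $\omega^2dG\,dG'\,dk/k$ is proportional to
\[
\cH_N=e^{-\omega(c^2-1)/2+\Psi}\frac{\det T}{\sqrt{\det\cL}}\frac{[\Pi]_N}{(\sigma y)^4},\qquad\Psi=V_0-V_T(Z)-\frac m2\log\det(1+\sigma^2T^{-1}).
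\]
The next lemma, proved in Appendix \ref{appA}, shows that no mass escapes.

\begin{lemma}\label{tight}
In any of the four regimes, suppose that $\cH_N\to\cH\not\equiv0$ uniformly on bounded sets of the variables $\omega(c-1),\phi,\omega(c'-1),\phi',\log k$. Then $\cH$ is integrable, and the conditional law of these variables converges in total variation to $\cH$ normalized. For $d=1$ in \textup{(W)}, the functions $\sigma^{-2}t^{-1}e^\Psi[\Pi]_N$ have a majorant in $L^1(dt)$.
\end{lemma}

Let $Z_T=T^{1/2}ZT^{-1/2}=x+y\hat T^{1/2}G\hat T^{1/2}J$, and put
\[
\Omega=(Z_T-\tau Z_T^T)/\sigma^2=x'+y'c'J+O(ys').
\]
By the proof of Theorem \ref{main}, $V_T(Z)$ is the minimum over $M$ of $V(M)+\|(M-Z_T)T^{1/2}\|^2/(2\sigma^2)$, attained at $\mu$. Expanding around $Z_T$ gives
\begin{equation}\label{large}
V_T(Z)=V_0+\frac\omega2(c'^2-1)-\frac{\sigma^2}2\tr\Omega^T\cL^{-1}\Omega,\qquad\mu=Z_T-\sigma^2\cL^{-1}\Omega .
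\end{equation}
We shall also use the rule
\begin{equation}\label{cong}
\pf(g_1A_1g_1^T,\ g_1Wg_2,\ g_2^TA_2g_2)=\det g_1\det g_2\,\pf(A_1,W,A_2).
\end{equation}
It allows a scalar factor to be moved from $A_1$ to $A_2$. With $g_2=g_1^{-1}=1\otimes\Theta$ and $\Theta=\hat T^{1/2}G^{1/2}(\bb e,\bar{\bb e})$, it turns $\bb z\otimes1-1\otimes Z_T$ into
\begin{equation}\label{diagW}
\mathcal W=iy\big(\Lambda\otimes1-1\otimes\diag(1,-1)\big).
\end{equation}
This diagonal matrix has four entries $\pm2iy$ and four zeros.

All limits below are uniform in the sense of Lemma \ref{tight}. At fixed $\tau$ we have $\varrho\to\infty$. Hence $\det T/\sqrt{\det\cL}\to1$, $K(1+T)\to\sigma^2$, $\ell K-k\hat T^{-1}\to0$, and the covariance of $M$ tends to zero.

\subsubsection{Bulk scaling}

\begin{proof}[Proof of Corollary \ref{bulk}]
Here $G,G',\hat T=1+O(N^{-1/2})$. By \eqref{large}, $\Psi+\omega(c'^2-1)/2\to-k$. After conjugation by $\Theta$, the middle argument of $\Pi$ is $\mathcal W+o(1)$. Expand the Pfaffian in its four large entries, whose product is $(2y)^4$. Since $\bb e^T\bb e=0$ and $\bb e^T\bar{\bb e}=1$, the complementary Pfaffian tends to $\det(\sigma^2k\hat Q\hat Q^*)$. By Lemma \ref{laplace}, $[\Pi]_N/(2\sigma y)^4\to k^2$. So $k$ has limiting law $ke^{-k}dk$ by Lemma \ref{tight}, while $\sigma^2\ell/O-k\to0$.
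\end{proof}

\subsubsection{Edge scaling}

\begin{proof}[Proof of Corollary \ref{edge}]
Again $G,G',\hat T=1+O(N^{-1/2})$, so $D=1+O(N^{-1})$. By \eqref{large},
\[
\Psi+\frac\omega2(c'^2-1)=\frac{\sigma^2x'^2}{\varrho+1-\tau}+\frac{\sigma^2y'^2}{\varrho+1+\tau}-m\log\Big(1+\frac{\sigma^2}\varrho\Big)+o(1)\to\nu\delta k-\frac{\nu^2k^2}2 .
\]
The expansion of $\Pi$ is as before, except that $1\otimes\sigma^2\cL^{-1}\Omega+(W-\bb z)\otimes K$ now survives. On the four indices where $\mathcal W$ vanishes it tends to $k\diag(\xi,\xi,\bar\xi,\bar\xi)$, where $\xi=e^{i\vartheta}-\tau e^{-i\vartheta}$. The complementary Pfaffian therefore tends to
\[
\det(k^2|\xi|^2+\sigma^2k\hat Q\hat Q^*)=\sigma^4k^2\det(\nu^2k+\hat Q\hat Q^*).
\]
Let $\nu r_1,\nu r_2$ be the eigenvalues of $\hat Q\hat Q^*$. Their Jacobian is proportional to $(r_1-r_2)^2$. Lemmas \ref{laplace} and \ref{tight} give the result with $u=\nu k$.
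\end{proof}

\subsubsection{Depletion scaling}

\begin{proof}[Proof of Corollary \ref{depl}]
Now \eqref{large} gives $\Psi+\omega(c'^2-1)/2\to-kD$. The Pfaffian $\Pi$ tends to
\begin{multline}\label{pfid}
\pf\big(U\otimes1,\ \bb z\otimes1-1\otimes Z_T,\ \sigma^2k\,U^*\otimes\hat T^{-1}\big)\\
=\sigma^8k^2\big[k^2+2\omega k(cc'-rD)+\omega^2(c^2-r)(c'^2-r)\big].
\end{multline}
This identity is proved in Appendix \ref{appB}. The integrals of $1$, $\omega r$ and $\omega^2r^2$ against $(1-r)e^{-\omega r}dr$ on $[0,1]$ are $m_0$, $m_1$ and $(3+\omega)m_1-\omega m_0$. So the limiting density with respect to $dc\,dc'\,dk\,d(\phi-\phi')/2\pi$ is proportional to
\begin{equation}\label{dj}
k\,e^{-\frac\omega2(c^2+c'^2)-kD}\Big\{m_0\big[(k+\omega cc')^2-\omega\big]-m_1\big[2kD+\omega(c^2+c'^2-1)-3\big]\Big\}.
\end{equation}
By \eqref{cmarg}, its $c$-marginal is a constant times $e^{-\omega c^2/2}$. By continuity the constant can be computed at $c=1$, where $D=c'$. It equals
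\[
\int_1^\infty e^{-\omega c'^2/2}\Big\{m_0\Big(\frac6{c'^4}+\frac{3\omega}{c'^2}+\omega^2\Big)-m_1\Big(\frac1{c'^2}+\omega\Big)\Big\}dc'
=e^{-\omega/2}\big((2+\omega)m_0-m_1\big)=e^{-\omega/2}.
\]
Finally $\sigma^2\ell/O\to k/(cc')$. Substituting $k=ucc'$ in \eqref{dj} and integrating over the angle gives \eqref{fdepl}.
\end{proof}

As a check, the mean of $cc'/k$ given $c$ under \eqref{dj} is $c^2$. With \eqref{cmarg}, this reproduces the mean overlap in the depletion region found in \cite{WCF,CFW}.

\subsubsection{Weak non-Hermiticity}

\begin{proof}[Proof of Corollary \ref{weak}]
Here $G,T$ are fixed, $N\sigma^2\to a^2$, $\sigma^2\ell\to\alpha$ and $y/\sigma\to\beta$. Directly from the definitions,
\[
\Psi\to-\frac\alpha{2t}\quad(d=1),\qquad\Psi\to2\beta^2-\frac{\beta^2(\tr GT)^2}{2(\tr T+\det T)}-\frac\alpha2\tr T^{-1}\quad(d=2).
\]
Substitute $W=x'+i\tilde B$ into \eqref{Pi}. The terms proportional to $x$ form a diagonal matrix with entries
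\begin{equation}\label{xpart}
x-\frac{xt_j}{1-\tau+t_j}-\frac{\tau xK_j}{1+\tau}=\frac{x(1-\tau)^2(1+t_j)}{(1-\tau+t_j)(\sigma^2+t_j)},
\end{equation}
which are $o(\sigma)$. Dividing every entry by $\sigma$, we get $\sigma^{-2d^2}\av{\Pi}_M\to\langle\hat\Pi\rangle_{\hat M}$. For $d=2$, $G=1$ and $T=\epsilon1$, we have $\epsilon^8\langle\hat\Pi\rangle\to\alpha^4$ as $\epsilon\to0$. So the limit is not identically zero, and Lemmas \ref{laplace} and \ref{tight} give \eqref{wc}.

For the other two formulas we need the constant in \eqref{shift} with $2\times2$ matrices $A,B$, allowing $y\ge0$. The traceless part of $\cQ$ is a vector in $\R^5$ of length $|q_1-q_2|/\sqrt2$. Hence, for $q_1>q_2$, the measure $dA\,d\tilde B$ is $\frac{\pi^2}3(q_1-q_2)^4dq_1dq_2$ times the uniform law on $\mathbb G_1=S^4$. Also $h(q_0)h(-q_0)=m^me^{x'^2-m}$ and $\gamma_+\gamma_-=4\sin^2\vartheta$. With Stirling's formula this gives
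\begin{equation}\label{two}
\frac{\av{\pf(A,W,A^*)^m}}{m!}\sim\frac{4N^{3/2}\sin^3\vartheta}{3\sqrt{2\pi}}\,e^{\frac{x^2}{1+\tau}}\int_{\mathbb G_1}e^{-\frac\alpha4\tr\hat B^2+\beta\sqrt\alpha\tr\Lambda\hat B}.
\end{equation}
Here $\sin\vartheta=\pi\rho_{sc}$. The Pauli coordinates of $\hat B$ are uniform in the unit ball of $\R^3$. If their length is $b$, then $|\hat A_{12}|^2=1-b^2$.

By Lemma \ref{dual}, the left side of \eqref{two} with $m=N-2$ is the last factor of \eqref{rho}. This gives \eqref{wrho}. For $d=1$,
\[
\langle\hat\Pi\rangle_{\hat M}=\frac1t+\frac{\alpha b^2}{t^2}+\frac{\alpha(1+t)(1-b^2)}{t^2}.
\]
Inserting this and \eqref{two} into \eqref{J} gives \eqref{wr}. The convergence holds in $L^1$ by Lemma \ref{tight}.
\end{proof}

\subsection{Non-Gaussian entries}

We now prove Theorem \ref{univ}. Write $\sqrt NX-NE=H_E+\varepsilon S$ with $\varepsilon=a/2$. Label the eigenvalues $x_k$ of $H_E$ increasingly, with $x_0<0\le x_1$. We use three known facts.
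\begin{itemize}
\item[(a)] The process $\{x_k\}$ converges in distribution to the GOE bulk process of intensity $\rho_{sc}$ \cite[Theorem 2.2]{BEYY}.
\item[(b)] With $m_E=\frac12(-E+i\sqrt{4-E^2})$, we have $\limsup_N\av{|\sum_k(x_k-iL)^{-1}-m_E|}\le C/L$ for large $L$ \cite[Theorem 1.1]{GNT}.
\item[(c)] For every $\delta>0$, the following holds with probability tending to one \cite{EKYY}. The unit eigenvectors of $H$ have entries bounded by $N^{-1/2+\delta}$, all $|x_k|\le5N$, and $\#\{k:|x_k|\le L\}\le CL$ for all $L\ge N^\delta$.
\end{itemize}
Facts (a) and (b) also hold for the GOE; for (b) see \cite{BMP}. The ensemble \eqref{ens} is the case where $H$ is GOE and $S$ is Gaussian.

We encode the spectrum by a random entire function, in the spirit of \cite{AW,CNN}, and keep track of the adjugate as well. With $D_\zeta=H_E+\varepsilon S-\zeta$, put
\[
f_N(\zeta)=\frac{\det D_\zeta}{\det(H_E-i)},\qquad v_N(\zeta)=\frac{\|\adj D_\zeta\|^2}{\det(H_E^2+1)},\qquad\Phi_N(\zeta,p)=\frac{\det(D_\zeta D_\zeta^*+p)}{\det(H_E^2+1)}.
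\]
The zeros of $f_N$ are the rescaled eigenvalues, and at a simple zero the overlap is $v_N/|f_N'|^2$. As a polynomial in $p$, $\Phi_N$ has nonnegative coefficients. Hence
\begin{equation}\label{taylor}
0\le\Phi_N(\zeta,p)-|f_N(\zeta)|^2-p\,v_N(\zeta)\le p^2\Phi_N(\zeta,1),\qquad0\le p\le1 .
\end{equation}

\begin{lemma}\label{L2}
Let $S$ be a standard Gaussian antisymmetric array indexed by $\mathbb Z$. For a finitely supported sequence $g$, viewed as a diagonal matrix, put
\[
f_g=\det(1+g(\varepsilon S-\zeta)),\qquad F_g=\adj(1+g(\varepsilon S-\zeta))\,g .
\]
Suppose that $g^{(n)}\to g$ in $\ell^2$ and $\sum_kg_k^{(n)}\to\gamma$. Then $f_{g^{(n)}}$ and $F_{g^{(n)}}$ converge in mean square, to limits determined by $(g,\gamma)$ and $S$. If $g=0$, the first limit is $e^{-\gamma\zeta+\varepsilon^2\gamma^2/2}$.
\end{lemma}

\begin{proof}
For $g,g'$ on a common finite index set, let
\[
\Phi(p)=\det g\,\det\bar g'\,\det\big[(g^{-1}+\varepsilon S-\zeta)(g'^{-1}+\varepsilon S-\zeta)^*+p\big].
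\]
This extends polynomially to vanishing $g_k,g'_k$. We have $\Phi(0)=f_g\bar f_{g'}$ and $\Phi'(0)=\tr F_gF_{g'}^*$. Up to a factor $-1$ for each index, the last determinant is that of
\[
\begin{pmatrix}g^{-1}-\zeta&p\\1&\bar\zeta-\bar g'^{-1}\end{pmatrix}+1_2\otimes\varepsilon S .
\]
Lemma \ref{dual} with $\tau=-1$, $d=1$, $K=1$, $T=0$ therefore gives
\begin{multline}\label{prod}
\av{\Phi(p)}=\Big\langle\prod_k\Big[\big(1+g_k(\varepsilon B_{11}-\zeta)\big)\big(1-\bar g_k'(\varepsilon B_{22}+\bar\zeta)\big)\\
+g_k\bar g_k'\big((p+\varepsilon B_{12})(1+\varepsilon B_{21})-\varepsilon^2|A_{12}|^2\big)\Big]\Big\rangle_{A,B}.
\end{multline}
Take $g^{(n)}$ and $g^{(n')}$ for the two sequences and let $n,n'\to\infty$. Write the $k$th factor as $1+u_k+u_k'$, where $u_k$ is linear and $u_k'$ is bilinear in $g_k,\bar g_k'$. For fixed $A,B$, the sum $\sum u_k$ converges. The product $\prod(1+u_k+u_k')e^{-u_k}$ is continuous on $\ell^2\times\ell^2$, so it converges too.

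For domination use $|1+u+u'|\le\exp(\Re u+4|u|^2+2|u'|)$. Apply it outside a finite set of indices, chosen so that the $\ell^2$ tails are uniformly small. With $\xi=1+\|A\|+\|B\|$, the product is then at most $C\xi^Ce^{C\xi+\xi^2/10}$, which is integrable. Thus \eqref{prod} converges, locally uniformly in complex $p$ and $\zeta$. The inner products $\langle f_g\bar f_{g'}\rangle$ and $\langle\tr F_gF_{g'}^*\rangle$ converge, so both sequences are Cauchy. Interlacing two approximating sequences shows that the limits depend only on $(g,\gamma)$.

If $g=0$, then \eqref{prod} gives $\av{|f|^2}\to|e^{-\gamma\zeta+\varepsilon^2\gamma^2/2}|^2$. The same formula with $g'\equiv0$ gives $\av f\to e^{-\gamma\zeta+\varepsilon^2\gamma^2/2}$.
\end{proof}

The next step is Lindeberg's replacement method \cite{Ch,TV}. Two matching moments suffice, because the resolvent entries are of order nearly $1/N$.

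\begin{lemma}\label{lind}
Fix $H$ satisfying \textup{(c)} with $\delta=1/30$, and fix $p_1,\dots,p_j>0$. Let $\varphi$ have bounded derivatives of orders one to three. If $S$ is replaced by a Gaussian matrix, then
\[
\av{\varphi\big(\log\Phi_N(\zeta_1,p_1),\dots,\log\Phi_N(\zeta_j,p_j)\big)}_S
\]
changes by $O(N^{-1+21\delta})$, uniformly for bounded $\zeta_1,\dots,\zeta_j$.
\end{lemma}

\begin{proof}
Replace the entries one at a time, and let $S$ be any intermediate matrix. Put $L=N^{4\delta}$ and $\Sigma=(H_E^2+L^2)^{-1/4}$. Let $P_0$ be the spectral projection of $H_E$ on $|x|\le L$, and $P_k$ the one on $2^{k-1}L<|x|\le2^kL$. The rank of $P_k$ is at most $C2^kL$.

For real unit vectors $\bb u,\bb v$, the form $\bb u^TS\bb v$ is a combination of independent entries whose squared coefficients sum to at most one. Truncate the entries at $N^\delta$, and apply Hoeffding's inequality on $\frac14$-nets of the unit spheres in the ranges of $P_k$ and $P_l$. With probability $1-O(N^{-20})$, we get $\|P_kSP_l\|_{op}\le CN^\delta\sqrt{(2^k+2^l)L}$ for all $k,l$. Summing the blocks,
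\[
\|\Sigma S\Sigma\|_{op}\le CN^\delta L^{-1/2}\log^2N=o(1).
\]
The bound persists when one independent entry of $S$ varies over $[-N^\delta,N^\delta]$.

Let $\cR(\eta)=\left(\begin{smallmatrix}-i\eta&D_\zeta\\D_\zeta^*&-i\eta\end{smallmatrix}\right)^{-1}$, and let $\Sigma$ act on both blocks. The matrix $\Sigma\cR(L)^{-1}\Sigma$ is unitary when $S=0$ and $\zeta=0$. On the above event it is within $o(1)$ of that unitary. By (c), all entries of $\cR(L)$ are then at most
\[
2\max_i(\Sigma^2)_{ii}\le CN^{-1+2\delta}\log N .
\]
For fixed $\eta>0$,
\[
\cR(\eta)=\cR(L)+i(\eta-L)\cR(L)\big[1+i(\eta-L)\cR(\eta)\big]\cR(L).
\]
The $i$th row and column of $\cR(L)$ have squared norm $\Im\cR(L)_{ii}/L$, and $\|\cR(\eta)\|_{op}\le1/\eta$. So the entries of $\cR(\eta)$ are $O(N^{-1+7\delta})$.

Up to a constant, $\log\Phi_N(\zeta,\eta^2)=-\log|\det\cR(\eta)|$. Its $k$th derivative in one entry of $S$ is the real part of a bounded sum of products of $k$ entries of $\cR(\eta)$. The third derivative of our test function is therefore $O(N^{-3+21\delta})$ on the good event, and $O(1)$ always. In each replacement the Taylor terms of order at most two have equal means. Summing over fewer than $N^2$ replacements proves the lemma.
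\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
\emph{Step 1: Gaussian $S$.} By orthogonal invariance we may take $H_E$ diagonal. Let $g_k=(x_k-i)^{-1}$, extended by zero. We have
\[
\sum_{|x_k|>L}|g_k|^2\le\frac2L\Im\sum_k(x_k-iL)^{-1}.
\]
By (a) and (b), $g$ therefore converges in distribution in $\ell^2$. The sum $\sum_k[g_k-(x_k-iL)^{-1}]$ is an $\ell^2$-continuous function of $g$. By (b) it approximates $\sum g_k-m_E$ as $L\to\infty$. So the pair $(g,\sum g_k)$ converges in distribution, to the same limit as for the GOE.

Use Skorokhod's representation and Lemma \ref{L2}, with $\zeta-i$ in place of $\zeta$. The finite-dimensional distributions of $(|f_N|^2,v_N)$ converge to a limit independent of the law of $H$. By \eqref{prod}, the supremum of $\av{\Phi_N(\zeta,1)}_S$ over a compact set of $\zeta$ is tight.

For $L\ge1$ we have $|f_N(iL)|\ge|\det(1+\varepsilon(H_E-iL)^{-1}S)|$. By (b) and the last assertion of Lemma \ref{L2},
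\begin{equation}\label{nonzero}
\lim_{L\to\infty}\liminf_N\mathbb P\big(|f_N(iL)|\ge\tfrac12|e^{\varepsilon^2m_E^2/2}|\big)=1 .
\end{equation}

\emph{Step 2: general $S$.} Apply Lemma \ref{lind} with $\varphi(x)=\log(1+e^x)$. It shows that $\log(1+\Phi_N(\zeta,1))$ is tight, and so are its integrals over discs. By \eqref{taylor}, the pair $(|f_N|^2,v_N)$ differs by $O(p\,\Phi_N(\zeta,1))$ from
\[
\big(\Phi_N(\zeta,p),\ [\Phi_N(\zeta,2p)-\Phi_N(\zeta,p)]/p\big).
\]
Lemma \ref{lind} applies to smooth compactly supported functions of finitely many values of $\Phi_N$. Letting $N\to\infty$ and then $p\to0$, we see that $(|f_N|^2,v_N)$ has the same finite-dimensional limits as in Step 1.

The function $\log(1+|f_N|^2+v_N)$ is subharmonic, being the logarithm of the squared norm of an analytic vector. It is at most $\log(1+\Phi_N(\zeta,1))$, so its suprema on compact sets are tight. By Cauchy's estimates, $(f_N,v_N)$ is tight for locally uniform convergence. For every subsequential limit $(f,v)$, the law of $(|f|,v)$ is the one arising from \eqref{ens}. By \eqref{nonzero}, $f\not\equiv0$ almost surely.

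\emph{Step 3: the zeros of $f$ are simple.} This is a property of the law of $|f|$, so we may work in the ensemble \eqref{ens}. In Lemma \ref{schur}, suppose that $Y$ has an eigenvalue $\lambda'$ within $\epsilon/\sqrt N$ of $z$. Take unit vectors with $Z\bb u=z\bb u$ and $\bb v^TY=\lambda'\bb v^T$. From $(z-Y)\bb b\bb u=R\bb u$ we get
\[
O\ge\|\bb b\bb u\|^2\ge N\epsilon^{-2}|\bb v^TR\bb u|^2 .
\]
Given $(Z,Y)$, the variable $\bb v^TR\bb u$ is centred Gaussian with mean square modulus $\sigma^2$. Its modulus exceeds $\sigma/3$ with probability at least $1/2$. Hence such a $\lambda'$ exists with conditional probability at most
\[
2\,\mathbb P\big(O\ge N\sigma^2/(9\epsilon^2)\,\big|\,z\big).
\]
By Corollary \ref{weak}, this tends to zero as $N\to\infty$ and then $\epsilon\to0$, uniformly for $\zeta=\sqrt Nz-NE$ in compact subsets of $\R$ or of $\mathbb C_+$. By \eqref{wrho}, the non-real eigenvalues in a bounded part of a thin strip around the real axis have small expected number. This covers close conjugate pairs.

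Thus, in a bounded region, the expected number of rescaled eigenvalues with another one within distance $\epsilon$ tends to zero in the same double limit. By Hurwitz's theorem, $f$ has only simple zeros. The remaining eigenvalues in the region number at most $C\epsilon^{-2}$, so the counts for \eqref{ens} are uniformly integrable.

\emph{Step 4: conclusion.} Each zero of $f$ is the limit of exactly one zero of $f_N$, and the overlaps converge to $v/|f'|^2$ there. The spectrum is symmetric under conjugation, so real zeros are limits of real zeros. The limiting marked process is a function of $(|f|,v)$ and is therefore universal. Its intensity follows from Corollary \ref{weak} and the uniform integrability in Step 3. This proves (i).

For (ii), take a continuous compactly supported $j\ge0$ with $\int j=1$. In each summand insert
\[
\frac1N=\int j(\sqrt N\Re\lambda_i-NE)\,dE .
\]
For compactly supported $\varphi\ge0$, part (i) and Fatou's lemma show that each lower limit in (ii) is at least the claimed value. The mass of the first measure plus twice that of the second is exactly one for every $N$. The same holds for the claimed limits, because
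\[
\int\cP^r_{weak}dt=\rho_{sc}\int_0^1e^{-\alpha b^2/2}db,\qquad2\int_0^\infty\rho^c_{weak}d\eta=\rho_{sc}\int_0^1(1-e^{-\alpha b^2/2})db .
\]
The second formula uses $\int_0^\infty\erfc(\sqrt2\eta/a)\sinh(u\eta)\,d\eta=(e^{a^2u^2/8}-1)/u$. The lower bounds and the equality of total masses imply weak convergence of both measures.
\end{proof}

\appendix

\section{Proof of Lemma \ref{tight}}\label{appA}

Let $\tilde c=\frac12\tr G(1+T)/\sqrt{\det(1+T)}$. By \eqref{vec},
\[
\frac{|\bb r^T\bb r|}{\|\bb r\|^2}=\sqrt{1-c^{-2}},\qquad\frac{|\bb l^T\bb l|}{\|\bb l\|^2}=\sqrt{1-\tilde c^{-2}} .
\]
Transposition preserves \eqref{ens} and exchanges $\bb l$ and $\bb r$. So $\tilde c$ also has the conditional law \eqref{cmarg}, for almost every $z$ and then for every $z$ by continuity. Consequently the event
\[
\mathcal B_R=\{\omega(c-1)\le R,\ \omega(\tilde c-1)\le R\}
\]
has probability close to one for large $R$, uniformly in $N$.

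We work on $\mathcal B_R$ with $T$ diagonal, and constants may depend on $R$. Since $\omega$ is bounded below, $c\le C$, $ys\le C\sigma$ and $|\log\frac{1+t_1}{1+t_2}|\le C\omega^{-1/2}$. Put
\[
p_j=1+\sigma^2/t_j,\qquad P=\sqrt{p_1p_2},\qquad\chi=\ell\log P .
\]

\emph{The exponent.} We have $Z_{12}Z_{21}\le-y^2$ and $Z_{jj}=x\pm ys\sin\phi$. The arithmetic--geometric mean inequality, applied to the off-diagonal terms, gives
\[
V_T(Z)\ge\sum_j\frac{Z_{jj}^2}{2(p_j+\tau)}+\frac{y^2}{P-\tau}.
\]
Use $\sum_jZ_{jj}^2\ge2x^2$, together with $\frac{(1+\tau)(p-1)}{p+\tau}\le\log p$ and $\frac{1-\tau}{P-\tau}\le\frac1P$. We obtain
\[
\Psi\le\big((|x'|+C)^2-m\big)\log P+\min\Big\{y'^2(1-P^{-1}),\ \frac{y^2}{1-\tau}\Big\}.
\]
It follows that $\Psi\le C-\chi/C$ in every regime. In (B) and (D) use $1-P^{-1}\le\log P$. In (W) use $y^2/(1-\tau)\le C$. In (E) the bound is at most
\[
C\chi-y'^2(\log P-1+P^{-1})\le C\chi-\min(\chi^2,\sqrt N\chi)/C .
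\]

\emph{The Pfaffian.} We claim that $|[\Pi]_N|\le C(\sigma y)^4\chi^2(1+\chi)^C$. We suppress polynomial factors in $A/\sqrt\ell$, $W/\sqrt N$ and the standardized entries of $M$, whose moments are bounded by Lemma \ref{laplace}.

Suppose first that $t_1,t_2\ge1$. Then $\omega(c'-1)\le C$ and $\chi\asymp k$. Also $\Theta^{\pm1}$ is bounded, $\|\Omega\|\le C\sqrt N$ and $\sqrt N/\ell\le C\sigma$. Conjugate by $\Theta$ and balance the outer arguments using \eqref{cong}. By \eqref{M} and \eqref{large}, all entries other than the four $\pm2iy$ in \eqref{diagW} are $O(\sigma(\sqrt k+k))$. Each term of the Pfaffian has eight factors, at most four of them large. Since $\sigma\le Cy$, the claim follows.

Suppose next that $\min t_j<1$. Then both $t_j\le C$, and $\chi\ge\ell K_j/2$. At fixed $\tau$ this gives $\chi\ge\sqrt N/C$, while all entries are $O(\sqrt N)$. In (W) it gives $C\chi\ge(t_j+\sigma^2)^{-1}\ge1/C$, and all entries are $O(\sigma\chi^2)$ by \eqref{M} and \eqref{xpart}. The claim follows in both cases.

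\emph{Conclusion.} Since $\det T\le\sqrt{\det\cL}$, we have $\cH_N\le C\chi^2e^{-\chi/C}$ on $\mathcal B_R$. Where $t_1,t_2\ge1$, this is at most $Ck^2e^{-k/C}$ and the other scaled variables are bounded. That is an integrable majorant.

Where $\min t_j<1$, we integrate against $\omega^2dG\,dT/(\det T)^{3/2}$ and use $e^{-\chi/C}=\prod_jp_j^{-\ell/(2C)}$. At fixed $\tau$ the integral tends to zero, because $\ell\ge\sqrt N$ and $\omega\le CN$. In (W) we get $\cH_N\le C(\det T)^2$, which is integrable.

So the integral of $\cH_N$ over $\mathcal B_R$ outside a large compact set is uniformly small. The total integral of $\cH_N$ is bounded below, by Fatou's lemma and $\cH\not\equiv0$. The conditional laws are therefore tight, and local uniform convergence implies convergence in total variation.

For $d=1$, take $P=\sqrt{p_1}$. The same estimates give $\Psi\le-\chi/C$. The Pfaffian has degree two and no large entries, so $|[\Pi]_N|\le C\sigma^2\chi(1+\chi)^C$. The majorant is $C\min(t,t^{-2})$. \qed

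\section{Proof of identity \eqref{pfid}}\label{appB}

By \eqref{cong}, the left side is unchanged under $U\mapsto gUg^T$ with $g\in U(2)\times U(2)$. Unitarity of $U$ forces its off-diagonal block to be $\sqrt{1-r}$ times a unitary matrix. For $r<1$ we may therefore assume that
\[
U=\begin{pmatrix}\sqrt r&\sqrt{1-r}\\\sqrt{1-r}&-\sqrt r\end{pmatrix}\otimes J .
\]
The case $r=1$ follows by continuity. Put
\[
G_\circ=(\bb e,\bar{\bb e})^TG\,(\bb e,\bar{\bb e})=\begin{pmatrix}se^{-i\phi}&c\\c&se^{i\phi}\end{pmatrix},
\]
and define $G_\circ'$ likewise. Conjugation by $\Theta$ turns the three arguments into $A_1=U\otimes G_\circ'^{-1}$, $\mathcal W$ and $A_2=\sigma^2k\,U^*\otimes G_\circ$. Thus
\[
\pf(A_1,\mathcal W,A_2)^2=(\sigma^2k)^8\det(1+A_1^{-1}\mathcal WA_2^{-1}\mathcal W).
\]
Restrict the determinant to the four indices on which $\mathcal W\ne0$. It becomes $\det(1+\frac\omega kF'\bar F)^2$, where
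\[
F=\begin{pmatrix}\sqrt r\,se^{i\phi}&\sqrt{1-r}\,c\\\sqrt{1-r}\,c&-\sqrt r\,se^{-i\phi}\end{pmatrix}
\]
and $F'$ is the same matrix with primed parameters. Now $\tr F'\bar F=2(cc'-rD)$ and $\det F=r-c^2$. This proves \eqref{pfid} up to sign. Both sides are polynomials in $y$ and equal $(\sigma^2k)^4$ at $y=0$, which fixes the sign. \qed

\end{document}
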